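\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\both}{\mathrm{both}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{The Quantum Cut-Query Complexity of Minimum Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cut query to an unknown undirected graph on $n$ vertices names a set of vertices and returns the total weight of the edges leaving it. Classically, finding a minimum cut takes $\tilde\Theta(n)$ such queries. Lee, Santha and Zhang [SODA'21] showed that a quantum algorithm can decide connectivity with polylogarithmically many cut queries, and asked whether the same is true for minimum cut. An $\tilde O(\sqrt n)$-query algorithm was later found for simple graphs [FOCS'22], which left open both a speedup for weighted graphs and a polynomial lower bound.
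We prove that, for polynomially bounded integer weights, the quantum cut-query complexity of minimum cut is $\tilde\Theta(\sqrt n)$. We also prove that simple graphs require $\tilde\Omega(n^{1/7})$ queries, so the answer to the question is negative with or without weights. The algorithm uses approximate cut values to locate the minimum cut in Monge matrices with $O(n\log n)$ rows and columns in total, and searches them all at once. The lower bounds hide the minimum cut on the diagonal of a noisy quadratic form.
\end{abstract}

\section{Introduction}

In 2018, Rubinstein, Schramm and Weinberg~\cite{RSW} showed that a minimum cut of a simple graph can be found without learning the graph. Their randomized algorithm makes $\tilde O(n)$ \emph{cut queries}, each of which returns the weight $\cut(S)$ of the edges leaving a chosen set $S$. Mukhopadhyay and Nanongkai~\cite{MN} obtained the same bound for weighted graphs. It is optimal up to logarithmic factors, because communication complexity~\cite{BFS} gives an $\Omega(n/\log n)$ lower bound already for connectivity.

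The picture changes if queries can be made in superposition. Lee, Santha and Zhang~\cite{LSZ} decided connectivity with $O(\log^6 n)$ quantum cut queries. As their main open problem they asked for the quantum complexity of minimum cut, and in particular whether it is polylogarithmic. They also pointed out that no nontrivial quantum lower bound was known even for general submodular function minimization. Apers, Efron, Gawrychowski, Lee, Mukhopadhyay and Nanongkai~\cite{star} then gave an $\tilde O(\sqrt n)$-query algorithm for simple graphs and conjectured that it is optimal. This leaves two gaps: (1) their contraction technique needs the graph to be simple, and for weighted graphs we know of no bound better than the classical $\tilde O(n)$, and (2) we know of no lower bound, for simple or for weighted graphs, that excludes a polylogarithmic algorithm. Polynomial quantum lower bounds are known for adjacency matrix and adjacency array queries~\cite{AL,LRL}, but they do not carry over to cut queries.

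\paragraph{Our results.}
Let $G$ be an undirected graph on a known set $V$ of $n$ vertices, with weights in $\{0,\ldots,W\}$. A quantum cut query is the map $\ket{S,a}\mapsto\ket{S,a+\cut(S)\bmod Q}$, where $Q$ is a known integer exceeding every possible cut value.\footnote{The choice of $Q$ is immaterial. Negating $a$ before and after a query inverts it, so two queries (compute, use, uncompute) simulate a query with any other modulus.} Algorithms must succeed with probability at least $2/3$, and we count only queries. We prove the following.
\begin{enumerate}
\item[(1)] A minimum cut of $G$ can be found with $O(\sqrt n\,\log^{3/2}n\,\log(nW)\log\log(nW))+\polylog(nW)$ quantum cut queries.
\item[(2)] Computing the weight of a minimum cut requires $\Omega(\sqrt n/\log n)$ quantum cut queries, already for some $W=O(n^6)$. The same bound holds for minimum $s$--$t$ cut, and hence for submodular function minimization. Counting the minimum cuts requires $\Omega(n/\log n)$ queries.
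\item[(3)] Computing the edge connectivity of a simple graph requires $\Omega(n^{1/7}/\log^{2/7}n)$ quantum cut queries.
\end{enumerate}
One more query turns a cut into its weight, so the lower bounds also apply to finding the cut. Results (1) and (2) determine the complexity for polynomially bounded weights up to logarithmic factors. Result (3) rules out a polylogarithmic algorithm for simple graphs too. It falls short of the exponent $1/2$ conjectured in~\cite{star} for that class, and this conjecture remains open.

Our algorithm starts from the simplification of~\cite{MN} by Gawrychowski, Mozes and Weimann~\cite{GMW}. They list all the \emph{interesting} pairs of paths in a spanning tree, and so reduce the problem to finding the smallest entry in a family of Monge matrices, with the graph accessed only through a black box that evaluates entries. Building the lists with exact queries costs $\Omega(n)$. However, the lists need only approximate cut values, and a quantum algorithm can approximate all cuts with polylogarithmically many queries. Exact values are needed only in the Monge searches, which admit a quadratic speedup.

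\paragraph{Roadmap.}
Section~\ref{sec:reduction} presents the reduction to Monge matrices in the form that we need. The ideas in that section are due to~\cite{Karger,MN,GMW}. Section~\ref{sec:algorithm} proves result (1), and Section~\ref{sec:lower} proves results (2) and (3).

\section{The Reduction to Monge Matrices}\label{sec:reduction}

Throughout this section $G$ is connected, and we are explicitly given a graph $H$ on $V$, with nonnegative real weights, such that
\[
0.99\,\cut(S)\le \cut_H(S)\le 1.01\,\cut(S)\qquad\text{for all } S\subseteq V .
\]
We call $H$ an \emph{approximation} of $G$. It need not be a subgraph of $G$. The constructions below look only at $H$ and make no queries.

The first step is Karger's~\cite{Karger}. Let $\lambda_H$ be the weight of a minimum cut of $H$. By the theorem of Tutte and Nash-Williams, $H$ has a fractional packing of spanning trees of total value $\lambda_H/2$. A fixed minimum cut of $G$ has weight at most $1.1\lambda_H$ in $H$, so a random tree of the packing crosses it at most $2.2$ times in expectation. Every tree crosses it at least once, so the probability of three or more crossings is at most $0.6$. We sample ten trees. With probability at least $0.99$, one of them crosses the cut at most twice.

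Fix one sampled tree $T$. For distinct edges $e,f$ of $T$, let $\cut(e)$ and $\cut(e,f)$ be the weights in $G$ of the cuts that meet $T$ in exactly $\{e\}$ and exactly $\{e,f\}$. Let $\both(e,f)$ be the total weight of the edges of $G$ whose endpoints are joined in $T$ by a path containing both $e$ and $f$. Then
\begin{equation}\label{eq:both}
\cut(e,f)=\cut(e)+\cut(f)-2\,\both(e,f).
\end{equation}
The same quantities for $H$ carry the subscript $H$.

\paragraph{Aligned sets.}
Two disjoint sets of tree edges are \emph{aligned} if some path in $T$ visits all edges of the first set and then all edges of the second. We number them $e_1,e_2,\ldots$ and $f_1,f_2,\ldots$, in each case starting with the edge closest to the other set, and associate with them the matrix $M[i,j]=\cut(e_i,f_j)$. The \emph{size} of a matrix is its number of rows plus its number of columns.

\begin{lemma}[\cite{MN,GMW}]\label{lem:monge}
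The matrix of two aligned sets is Monge: $M[i,j]+M[i',j']\le M[i,j']+M[i',j]$ whenever $i<i'$ and $j<j'$.
\end{lemma}
\begin{proof}
Substitute~\eqref{eq:both}. The terms $\cut(e)$ and $\cut(f)$ cancel, so it suffices to prove the reverse inequality for $\both(e_i,f_j)$. For a single edge of $G$, the pairs $(i,j)$ to which it contributes form a possibly empty rectangle $[1,\ell]\times[1,r]$. The reverse inequality for the indicator of this rectangle reads $(\one[i\le \ell]-\one[i'\le \ell])(\one[j\le r]-\one[j'\le r])\ge0$, which is true.
\end{proof}

Root $T$ and decompose its edges into heavy paths~\cite{ST}. Every path in $T$ uses edges of $O(\log n)$ heavy paths.

\subsection{Pairs within one heavy path}

The two halves of a heavy path are aligned. We take their matrix and recurse on each half. Every pair of edges of the path then appears in some matrix. Each edge takes part in $O(\log n)$ matrices, so the total size over all heavy paths is $O(n\log n)$.

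\subsection{Pairs from two heavy paths}

Say that $e$ is \emph{interested} in $f$ if $\both_H(e,f)>\cut_H(e)/3$. With exact values the natural threshold is one half. It is lowered, as in the cut-query algorithm of~\cite{MN}, to absorb the error of $H$.

\begin{lemma}\label{lem:interest}
Every tree edge is interested in edges of $O(\log n)$ heavy paths. If a minimum cut of $G$ meets $T$ in exactly two edges $e,f$, then $e$ and $f$ are interested in each other.
\end{lemma}
\begin{proof}
If $e$ is interested in $f$, it is interested in every edge between them. Hence $e$ and the edges it is interested in form a subtree. Consider the leaf edges $f$ of this subtree that lie on one side of $e$. No path through $e$ contains two of them, so their values $\both_H(e,f)$ sum to at most $\cut_H(e)$, and there are at most two of them. The subtree is thus covered by four paths, which proves the first claim.

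For the second claim, minimality gives $\cut(e,f)\le\cut(f)$ and $\cut(e,f)\le\cut(e)$. By~\eqref{eq:both}, the former says $\both(e,f)\ge\cut(e)/2$, and the latter says $\cut(f)\le2\,\both(e,f)\le2\,\cut(e)$. Applying~\eqref{eq:both} to both graphs,
\[
|\both_H(e,f)-\both(e,f)|\le 0.005\,\bigl(\cut(e)+\cut(f)+\cut(e,f)\bigr)\le0.02\,\cut(e).
\]
So $\both_H(e,f)\ge0.48\,\cut(e)>\cut_H(e)/3$. The other direction is symmetric.
\end{proof}

For distinct heavy paths $P_1,P_2$, let $P_1'$ be the edges of $P_1$ that are interested in some edge of $P_2$, and define $P_2'$ symmetrically. As in~\cite{GMW}, we keep every pair for which both lists are nonempty. By Lemma~\ref{lem:interest}, the lists have total length $O(n\log n)$. Split each of $P_1,P_2$ at its vertex closest to the other path. Each of the two parts of $P_1'$ is aligned with each of the two parts of $P_2'$, so at most four matrices cover $P_1'\times P_2'$.

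Finally, we add a $1\times1$ matrix containing $\cut(e)$ for every tree edge $e$. Collecting the matrices of all ten trees gives the following.

\begin{lemma}\label{lem:reduction}
Given an approximation of $G$, we can specify, without queries, a random family of Monge matrices of total size $O(n\log n)$. Every entry is $\cut(S)$ for a known set $\emptyset\ne S\subsetneq V$. With probability at least $0.99$, one of these sets is a minimum cut of $G$.
\end{lemma}

\section{The Quantum Algorithm}\label{sec:algorithm}

Two tasks remain: obtaining $H$, and finding the smallest entry of the matrices of Lemma~\ref{lem:reduction}. The first takes polylogarithmically many queries and the second takes about $\sqrt n$.

\subsection{Approximating all cuts}

Let $L$ be the Laplacian of $G$, and let $w(X,Y)$ be the weight between disjoint sets $X$ and $Y$. Lee, Santha and Zhang~\cite{LSZ} showed that a vector with entries in $\{0,\ldots,M-1\}$ can be learned exactly from $O(\log M)$ quantum queries to its subset sums. For a fixed $Y$, the subset sums of $(w(v,Y))_{v\notin Y}$ are the values $w(X,Y)=\frac12(\cut(X)+\cut(Y)-\cut(X\cup Y))$. This vector therefore costs $O(\log(nW))$ cut queries (see also~\cite{AuL,star}). Now $(L\one_Y)_v$ equals $-w(v,Y)$ for $v\notin Y$ and $w(v,V\setminus Y)$ for $v\in Y$, so $L\one_Y$ has the same cost. By expanding a real vector $x$ in binary, we obtain $Lx$ up to error $\delta\|x\|$ with $\polylog(nW/\delta)$ queries.

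Jambulapati, Li, Musco, Shiragur, Sidford and Tian~\cite{JLMSST} showed how to recover a spectral approximation of a Laplacian from such products. Since we do not count time, there is a short proof, which we include. It combines sketched matrix multiplicative weights~\cite{AK} with a gradually decreasing regularization~\cite{LMP,KLMMS}.

\begin{lemma}\label{lem:approx}
Let $0<\epsilon\le1/3$. With $\poly(\log(nW)/\epsilon)$ quantum cut queries we can find a graph $H$ such that, with probability at least $0.99$, every $S\subseteq V$ satisfies
$(1-\epsilon)\cut(S)\le\cut_H(S)\le(1+\epsilon)(\cut(S)+\epsilon)$.
\end{lemma}
\begin{proof}
All matrices act on the space orthogonal to the all-ones vector. Let $J$ be the Laplacian of the complete graph, and let $L_\gamma=L+\gamma J$. We describe a \emph{phase}, which receives a Laplacian $B$ with $L_\gamma\preceq B\preceq4L_\gamma$ and returns a Laplacian $\tilde L$ with $(1-\epsilon)L_\gamma\preceq\tilde L\preceq(1+\epsilon)L_\gamma$. For $\gamma=W$ we can use $B=2WJ$. After the phase for $\gamma$, the matrix $\frac32\tilde L$ is a valid input for $\gamma/2$. After $O(\log(nW/\epsilon))$ phases we reach $\gamma\le\epsilon/n^2$, and the graph whose Laplacian is the last $\tilde L$ satisfies the lemma.

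To implement a phase, put $a_{uv}=B^{-1/2}(\one_u-\one_v)$. Let $\mathcal K$ be the set of nonnegative combinations $X'$ of the matrices $a_{uv}a_{uv}^{\top}$ with $X'\preceq I$. This known compact convex set contains the unknown matrix $X=B^{-1/2}L_\gamma B^{-1/2}$. Let $\eta=\epsilon/24$ and $k=\lceil\ln(2n)/\eta^2\rceil$. We choose $X_1,\ldots,X_k\in\mathcal K$ one at a time, and write
\[
E_t=\sum_{s\le t}(X_s-X),\qquad \Phi_t=\tr\exp(\eta E_t)+\tr\exp(-\eta E_t).
\]

In round $t$, let $P_\pm=\exp(\pm\eta E_{t-1})$. Draw a fresh random sign matrix $\Pi$ with $O(\eta^{-2}\log(nW/\epsilon))$ columns, normalized so that $\mathbb E\,\Pi\Pi^\top=I$, and let $\tilde P_\pm=P_\pm^{1/2}\Pi\Pi^\top P_\pm^{1/2}$. By the Johnson--Lindenstrauss lemma~\cite{Ach}, with probability at least $0.99$ we have $a_{uv}^\top\tilde P_\pm a_{uv}\in[1-\eta,1+\eta]\cdot a_{uv}^\top P_\pm a_{uv}$ for all pairs, signs, rounds and phases. It follows that for all $X'\in\mathcal K$,
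\[
|\langle\tilde P_\pm-P_\pm,X'\rangle|\le\eta\langle P_\pm,X'\rangle\le\eta\tr P_\pm .
\]

We compute each column of $P_\pm^{1/2}\Pi$ from a truncated Taylor series. One multiplication by $E_{t-1}$ needs one multiplication by $L$. We have $\|\eta E_{t-1}\|\le\eta k$, and both $B$ and $B^{-1}$ have norm $\poly(nW/\epsilon)$. So $\poly(\log(nW)/\epsilon)$ terms and bits of precision give an explicit matrix $C$ within $\eta$ of $\tilde P_+-\tilde P_-$ in trace norm. Since $\Phi_{t-1}\ge1$, the linear functionals $\langle C,\cdot\rangle$ and $\langle P_+-P_-,\cdot\rangle$ differ by at most $2\eta\Phi_{t-1}$ on $\mathcal K$. We let $X_t$ minimize $\langle C,\cdot\rangle$ over $\mathcal K$. As $X\in\mathcal K$, this gives
\[
\langle P_+-P_-,X_t-X\rangle\le4\eta\Phi_{t-1}.
\]

Since $\|X_t-X\|\le1$, we have $\exp(\pm\eta(X_t-X))\preceq(1+\eta^2)I\pm\eta(X_t-X)$. The Golden--Thompson inequality now yields $\Phi_t\le(1+5\eta^2)\Phi_{t-1}$. Hence $\eta\|E_k\|\le\ln\Phi_k\le\ln(2n)+5\eta^2k$, that is, $\|E_k\|/k\le6\eta$. The matrix $\tilde L=B^{1/2}(\frac1k\sum_tX_t)B^{1/2}$ is a Laplacian, and $\pm(\tilde L-L_\gamma)\preceq6\eta B\preceq\epsilon L_\gamma$.
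\end{proof}

We apply Lemma~\ref{lem:approx} with $\epsilon=1/300$. The weights of $G$ are integers, so $\cut(S)=0$ exactly when $\cut_H(S)<1/2$. If there is such a set $\emptyset\ne S\subsetneq V$, we return it. Otherwise $G$ is connected, and $H$ is an approximation in the sense of Section~\ref{sec:reduction}.

\subsection{Searching the matrices}

In a Monge matrix, the leftmost minima of the rows move weakly to the right from top to bottom. The textbook algorithm therefore finds the leftmost minimum of the middle row and recurses on the upper-left and lower-right submatrices. Nesting Grover searches along this recursion would lose a constant factor per level, and so a polynomial factor overall. We avoid this loss with the quantum divide-and-conquer framework of Childs, Kothari, Kovacs-Deak, Sundaram and Wang~\cite{CKKSW}. It is stated in terms of the adversary quantity $\Adv$.

\begin{lemma}[{\cite{LMRSS}, \cite[Theorem 1 and Lemmas 1, 2]{CKKSW}}]\label{lem:adv}
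The following hold for functions of a common input string over a finite alphabet.
\begin{enumerate}
\item[(a)] The bounded-error quantum query complexity of $f$ is $\Theta(\Adv(f))$.
\item[(b)] For Boolean-valued $f_1,f_2$ we have $\Adv(f_1\vee f_2)^2\le\Adv(f_1)^2+\Adv(f_2)^2$.
\item[(c)] If $h(x)=g_{f(x)}(x)$ with Boolean-valued $g_s$, then $\Adv(h)\le O(\Adv(f))+\max_s\Adv(g_s)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:search}
Given Monge matrices of total size $s$ with entries in $\{0,\ldots,U\}$, we can locate their smallest entry with probability at least $0.99$ using $O(\sqrt s\,\log s\,\log(sU)\log\log(sU))$ quantum queries to entries.
\end{lemma}
\begin{proof}
Give each entry the key (value, matrix, row, column), and order keys lexicographically. The entry with the smallest key is the leftmost minimum of its row. We find it by binary search over the $\poly(sU)$ possible keys. Call an entry \emph{marked} if its key is at most the current threshold. It suffices to decide with $O(\sqrt s\log s)$ queries whether some leftmost row minimum is marked, and to repeat each such test $O(\log\log(sU))$ times.

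For an interval $I$ of rows and a nonempty interval $J$ of columns of one matrix, define a Boolean function $F_{I,J}$ as follows. If $I$ is empty, it is $0$. Otherwise let $i$ be the middle row of $I$, let $j$ be the position of its leftmost minimum within $J$, and set
\[
F_{I,J}=[(i,j)\text{ is marked}]\ \vee\ F_{I_{<i},J_{\le j}}\ \vee\ F_{I_{>i},J_{\ge j}} .
\]
This defines $F_{I,J}$ on all inputs, Monge or not. Applied to a whole Monge matrix, it tells whether some leftmost row minimum is marked.

Let $\sigma=|I|+|J|-1$. We claim that $\Adv(F_{I,J})\le Cd\sqrt\sigma$ whenever $|I|<2^d$, for a large constant $C$. The case $d=0$ is trivial. For $d\ge1$, finding $j$ takes $O(\sqrt{|J|})$ queries~\cite{DH}. For every fixed $j$, the two subproblems have fewer than $2^{d-1}$ rows each, and their values of $\sigma$ sum to $\sigma-1$. By Lemma~\ref{lem:adv} and induction,
\[
\Adv(F_{I,J})\le O(\sqrt{|J|})+\sqrt{O(1)+C^2(d-1)^2(\sigma-1)}\le O(\sqrt\sigma)+C(d-1)\sqrt\sigma\le Cd\sqrt\sigma .
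\]
Taking the OR over all matrices and using parts (b) and (a) gives $O(\sqrt s\log s)$ queries.
\end{proof}

An entry of a matrix from Lemma~\ref{lem:reduction} is read with $O(1)$ cut queries. We apply Lemma~\ref{lem:search} with $s=O(n\log n)$ and $U=n^2W$, and return the set that corresponds to the smallest entry. The total failure probability is at most $0.03$. This proves result (1).

\section{Lower Bounds for Weighted Graphs and Simple Graphs}\label{sec:lower}

Both lower bounds encode bits $b_1,\ldots,b_N$ in the weights of $N$ candidate cuts, so that the weight of the minimum cut reveals $\OR(b)$. This alone proves nothing. If the rest of the graph is known, a few Laplacian products reveal all the bits. We therefore add noise that leaves the candidate cuts unchanged. The bits then sit on the diagonal of a quadratic form and the noise sits off the diagonal.

In the Fourier basis, a sequence of few queries corresponds to a matrix of low rank, and such a matrix cannot be large on the diagonal and small elsewhere. Childs, Hung and Li~\cite{CHL} used this principle, over a field, for computing the trace from matrix-vector products, and Alon~\cite{Alon} proved robust versions of it over the reals. Our noise has to be made of bounded integers, or of bits. So we need a version that is robust and holds modulo $1$.

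Write $\chi(z)=\exp(2\pi\mathrm{i}z)$, and for a scalar $z$ let $\|z\|$ be its distance to the nearest integer. In the Fourier basis of the answer register, a query multiplies $\ket{S,\theta}$ by $\chi(\theta\,\cut(S))$, where $\theta$ is a multiple of $1/Q$. We say that an $N\times N$ matrix $Z$ over $\R/\Z$ has \emph{width} at most $r$ if
\[
Z_{ij}=\sum_{t=1}^r y_t(i)\,\gamma_t(j)\qquad\text{for some } y_t\in\{-1,0,1\}^N \text{ and } \gamma_t\in(\R/\Z)^N .
\]
Width is subadditive under sums and differences.

\begin{lemma}\label{lem:width}
For every $r\ge2$ there is an integer $K(r)=O(r\log r)$ with the following property. If $Z$ has width at most $r$, then every set $I$ of $K(r)$ indices has a nonempty subset $J$ such that
$\|Z_{jj}\|\le\sum_{i\in J\setminus\{j\}}\|Z_{ij}\|$ for all $j\in J$.
\end{lemma}
\begin{proof}
Let $K=K(r)$ be the least positive integer with $2^K>(2K+1)^r$. By the pigeonhole principle, two distinct subsets $I'\subseteq I$ have the same vector $(\sum_{i\in I'}y_t(i))_{t\le r}$. The difference $c$ of their indicators is a nonzero $\{-1,0,1\}$-vector orthogonal to every $y_t$. Hence $\sum_ic_iZ_{ij}=0$ in $\R/\Z$ for every $j$. Let $J$ be the support of $c$ and apply the triangle inequality.
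\end{proof}

\subsection{Weighted graphs}

Let the vertices be $0,1,\ldots,N$, where $N=n-1\ge2$. We call $(i-1,i)$ the $i$-th \emph{path edge} and $\{0,\ldots,i-1\}$ the $i$-th \emph{prefix}. Put
\[
R=1000N^2,\qquad \rho=100N^2R,\qquad d=4\rho n^2 .
\]
In the base graph $G_0$, every pair that is not a path edge has weight $4\rho$. The $i$-th path edge has whatever weight makes the cut of the $i$-th prefix equal to $d$. This weight is at least $d-\rho n^2$.

Given integers $\xi_{ij}$ for $1\le i<j\le N$ and $b_1,\ldots,b_N$, we obtain $G(\xi,b)$ from $G_0$ as follows. For each $i<j$, add $\xi_{ij}$ to the pairs $(i-1,j)$ and $(i,j-1)$, ignoring the latter if it is a loop, and subtract $\xi_{ij}$ from $(i,j)$ and $(i-1,j-1)$. Then subtract $2b_i$ from the $i$-th path edge. Let $x$ be the indicator of a set $S$ and let $y_i=x_i-x_{i-1}\in\{-1,0,1\}$. From the identity
$(x_{i-1}-x_j)^2+(x_i-x_{j-1})^2-(x_i-x_j)^2-(x_{i-1}-x_{j-1})^2=2y_iy_j$ we get
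\begin{equation}\label{eq:form}
\cut(S)=\cut_{G_0}(S)+2\sum_{i<j}\xi_{ij}y_iy_j-2\sum_ib_iy_i^2 .
\end{equation}

Suppose that all $|\xi_{ij}|\le\rho$ and $b\in\{0,1\}^N$. Each pair is affected by at most four of the $\xi_{ij}$. So all weights are nonnegative integers of magnitude $O(n^6)$, and every path edge has weight at least $3\rho n^2-4\rho-2>d/2$. A cut with two or more path edges thus weighs more than $d$. The remaining cuts are the prefixes, and by~\eqref{eq:form} the $i$-th of them weighs $d-2b_i$. Hence the minimum cut, and also the minimum cut separating $0$ from $N$, has weight $d-2\,\OR(b)$. If $b\ne0$, the number of minimum cuts is $\sum_ib_i$.

We use the polynomial method~\cite{BBCMW}. One query can depend on all the bits, so the acceptance probability need not have low degree in $b$. The next lemma shows that its average over suitable noise is close to a polynomial of low degree.

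\begin{lemma}\label{lem:poly}
Let $f:\{0,1\}^N\to\{0,1\}$. Suppose that an algorithm with $q\ge1$ queries to $G(\xi,b)$ outputs $f(b)$ with probability at least $2/3$ whenever $b\in\{0,1\}^N$ and all $|\xi_{ij}|\le\rho$. Then some real polynomial of degree less than $K(2q)$ is within $0.4$ of $f$ on $\{0,1\}^N$.
\end{lemma}
\begin{proof}
Let $K=K(2q)$. We may assume $K\le N$, since $f$ itself has degree at most $N$. Formula~\eqref{eq:form}, reduced modulo $Q$, defines an oracle for \emph{all} integer $\xi$ and $b$. Let $P(\xi,b)\in[0,1]$ be the probability that the algorithm outputs $1$ with this oracle. Expanding the final state and its conjugate query by query gives a finite sum
\[
P(\xi,b)=\sum_Zc_Z\,\chi\Bigl(\sum_{i<j}Z_{ij}\xi_{ij}-\sum_iZ_{ii}b_i\Bigr),
\]
where each $Z$ has the form $\sum_{t\le2q}2\theta_ty_ty_t^\top$. In particular, $Z$ is symmetric and has width at most $2q$.

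\emph{Averaging over the noise.} For an integer $m\ge2$, consider the Fej\'er weights
\[
\nu_m(k)=\frac1m\left(\frac{\sin(\pi k/m)}{\pi k/m}\right)^2\quad(k\in\Z),\qquad\text{for which}\qquad\sum_k\nu_m(k)\chi(kz)=\max\{0,1-m\|z\|\}.
\]
Here $\nu_m(0)=1/m$. Taking $z=0$ shows that $\nu_m$ is a probability distribution. Draw the $\xi_{ij}$ independently from $\nu_R$, and let $p(b)=\mathbb E_\xi P(\xi,b)\in[0,1]$ for $b\in\Z^N$. We have $\Pr[|\xi_{ij}|>\rho]\le2R/(\pi^2\rho)<0.01/N^2$. So $|p(b)-f(b)|\le1/3+0.01$ on $\{0,1\}^N$.

The averaging removes every term in which some $\|Z_{ij}\|\ge1/R$ with $i\ne j$. Let $\eta=N/R=1/(1000N)$. In a surviving term, fewer than $K$ indices $j$ have $\|Z_{jj}\|>\eta$. Indeed, if $K$ of them did, Lemma~\ref{lem:width} would give one of them with $\|Z_{jj}\|\le K/R\le\eta$. Thus $p$ is a finite combination of characters $b\mapsto\chi(\langle z,b\rangle)$, each of which has $\|z_i\|>\eta$ for fewer than $K$ coordinates.

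\emph{Removing the small frequencies.} The coefficients of these characters may have a huge sum, so we cannot simply round the small frequencies to zero. We use a filter whose error depends only on $\|p\|_\infty\le1$. Let $\mu=2\nu_{500N}-\nu_{1000N}$ and $\sigma(k)=\mu(k-1)-\mu(k)$. For $\|z\|\le\eta$ we have $\sum_k\mu(k)\chi(kz)=1$, and therefore
\begin{equation}\label{eq:filter}
\sum_k\sigma(k)\chi(kz)=\chi(z)-1 .
\end{equation}
The function $(\sin(\pi u)/\pi u)^2$ has total variation at most $2+4\sum_{j\ge1}(\pi j)^{-2}<3$ on $\R$. So $\sum_k|\nu_m(k-1)-\nu_m(k)|\le3/m$, and $\sum_k|\sigma(k)|\le0.015/N$.

Define commuting operators on bounded functions on $\Z^N$ by
\[
(E_ip)(b)=p(b+\one_i),\qquad(F_ip)(b)=\sum_k\sigma(k)\,p(b+k\one_i),\qquad D_i=E_i-\mathrm{Id}-F_i ,
\]
and consider the real multilinear polynomial
\[
g(u_1,\ldots,u_N)=\Bigl(\prod_{i=1}^N(\mathrm{Id}+u_iD_i)\,p\Bigr)(0).
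\]
The operator $D_i$ multiplies each character by a scalar, and by~\eqref{eq:filter} this scalar is zero if $\|z_i\|\le\eta$. A product of $K$ distinct operators $D_i$ therefore annihilates $p$, and $g$ has degree less than $K$.

For $u\in\{0,1\}^N$, the product in the definition of $g$ equals $\prod_{i:u_i=1}(E_i-F_i)$. With respect to the supremum norm, $E_i$ has norm $1$ and $F_i$ has norm at most $0.015/N$. So this product differs from $\prod_{i:u_i=1}E_i$ by at most $(1+0.015/N)^N-1<0.02$. Hence $|g(u)-p(u)|<0.02$, and $|g(u)-f(u)|<0.4$.
\end{proof}

Approximating $\OR$ within any constant below $1/2$ requires degree $\Omega(\sqrt N)$~\cite{NS}. Since $K(2q)=O(q\log(2q))$, both minimum cut and minimum $s$--$t$ cut need $q=\Omega(\sqrt n/\log n)$ queries. The latter problem is the minimization of a submodular function on $n-2$ elements. For counting, let $f$ be the parity of the number of minimum cuts. With $b_1$ fixed to $1$, this is the negated parity of the other $N-1$ bits, which requires degree $N-1$~\cite{BBCMW}. So counting needs $\Omega(n/\log n)$ queries. This proves result (2).

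\subsection{Simple graphs}

In a simple graph the noise consists of single bits. Averaging over it only dampens the unwanted terms, and the previous proof breaks down. We use a hybrid argument~\cite{BBBV} instead. As in Zhandry's recording technique~\cite{Zhandry}, we keep the noise in superposition and follow the imprint of the queries on its Fourier transform.

\paragraph{The instance.}
Let $N=\lfloor(n-1)/4\rfloor\ge2$, let $A$ be a simple graph on $\{1,\ldots,N\}$, and let $b\in\{0,1\}^N$. The other $n-N\ge3N+1$ vertices form a clique. Put $g_i=\deg_A(i)+2b_i$ and join vertex $i$ to the first $3N-g_i\ge2N-1$ clique vertices, so that its degree is $3N-2b_i$. A cut that splits the clique has at least $3N$ edges, and so does a cut that separates two or more vertices from the clique. The edge connectivity is therefore $3N-2\,\OR(b)$. (Minimum degree is also the source of hardness proposed in~\cite{star}.)

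Once $g$ is known, a cut query to the whole graph reduces to a cut query to $A$. At the cost of doubling the number of queries, we take $Q$ to be the power of two in $(n^2,2n^2]$. It thus suffices to consider algorithms with steps $0,1,\ldots,q$, separated by fixed unitaries, in which step $0$ adds $g$ to a register over $\Z_Q^N$ and every other step is a cut query to $A$. We will compare the input $b=0$ with the inputs $b=\one_i$.

\paragraph{Moves.}
In the Fourier basis of its answer register, each step multiplies a basis state of the algorithm by
\[
\chi\Bigl(\sum_{i<j}M_{ij}A_{ij}+\sum_iM_{ii}b_i\Bigr)
\]
for a symmetric matrix $M$ over $\Omega=(\frac1Q\Z)/\Z$ that depends only on the basis state. We call $M$ its \emph{move}. In step $0$ the moves are $M_{ij}=\alpha_i+\alpha_j$ with $\alpha\in\Omega^N$. In the other steps they are $M_{ij}=\theta(x_i-x_j)^2$ with $\theta\in\Omega$ and $x\in\{0,1\}^N$.

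There are at most $h=Q^N(Q2^N)^q$ ways to choose one move for every step. Let $\mathcal M$ be the set of the resulting sums. Zero is a move in every step, so $\mathcal M$ also contains all partial sums and all single moves. Every matrix in $\mathcal M$ has width at most $r=q+\log_2Q+1$. To see this, write $(x_i-x_j)^2=x_i(1-2x_j)+x_j$, expand $Q\alpha_i$ in binary, and use the all-ones vector for the terms that depend only on $j$. We set $\Lambda=48\ln h=O(rN)$.

\paragraph{The noise register.}
We store $A$ in an additional register over $\Z_Q^{\binom N2}$, initially in the uniform superposition over all simple graphs. Its Fourier basis consists of the states $\ket Y\propto\sum_A\chi(\langle Y,A\rangle)\ket A$ for $Y\in\Omega^{\binom N2}$. A move $M$ maps $\ket Y$ to $\chi(\sum_iM_{ii}b_i)\ket{Y+M}$, where $Y+M$ uses only the entries of $M$ above the diagonal. Measuring the initial state in this basis would give a vector $\xi$ with independent coordinates and $\Pr[\xi_{ij}=z]=(1+\cos2\pi z)/Q$. In particular, $\mathbb E\,\chi(\xi_{ij})=1/2$.

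The register thus holds a noisy copy of the off-diagonal part of the sum of the moves. The next two lemmas show that this copy nearly determines the diagonal. Define the \emph{energy} $\En(\Delta)=\sum_{i<j}\sin^2(\pi\Delta_{ij})$, whose square root satisfies the triangle inequality. Let $D(Y)$ be a matrix $M\in\mathcal M$ that minimizes $\En(Y-M)$, with ties broken by a fixed rule.

\begin{lemma}\label{lem:decode}
For every $M\in\mathcal M$ we have $\Pr_\xi[\En(D(\xi+M)-M)>\Lambda]\le h^{-5}$.
\end{lemma}
\begin{proof}
Fix $M'\in\mathcal M$ such that $\Delta=M-M'$ has energy greater than $\Lambda$. If $D(\xi+M)=M'$, then $\En(\xi+\Delta)-\En(\xi)\le0$. The left-hand side is a sum of the independent terms
\[
\sin^2\pi(\xi_{ij}+\Delta_{ij})-\sin^2\pi\xi_{ij}=\sin(\pi\Delta_{ij})\,\sin\pi(2\xi_{ij}+\Delta_{ij}).
\]
Each has absolute value at most $|\sin\pi\Delta_{ij}|$, and has mean $\frac14(1-\cos2\pi\Delta_{ij})=\frac12\sin^2\pi\Delta_{ij}$. By Hoeffding's inequality, the sum is nonpositive with probability at most $\exp(-\En(\Delta)/8)\le h^{-6}$. A union bound over $M'$ finishes the proof.
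\end{proof}

\begin{lemma}\label{lem:diagonal}
If $\Delta$ is symmetric, has width at most $3r$, and has energy at most $4\Lambda$, then $\sum_i\|\Delta_{ii}\|^2\le\beta$, where $\beta=K(3r)\sqrt{2\Lambda}$.
\end{lemma}
\begin{proof}
Let $K=K(3r)$. Since $|\sin\pi z|\ge2\|z\|$, we have $\sum_{i\ne j}\|\Delta_{ij}\|^2\le2\Lambda$. For $0<a\le1/2$, let $m=m(a)$ be the number of indices with $\|\Delta_{ii}\|\ge a$. We claim that $m\le\beta/a$. This is clear if $m<K$. Otherwise, take any $K$ of these indices, and let $J$ be the subset given by Lemma~\ref{lem:width}. By Cauchy--Schwarz, $\sum_{i\in J\setminus\{j\}}\|\Delta_{ij}\|^2\ge a^2/|J|$ for each $j\in J$. So the ordered pairs among the $K$ chosen indices contribute at least $a^2$. Averaging over the choice gives
\[
a^2\le2\Lambda\,\frac{K(K-1)}{m(m-1)}\le\frac{\beta^2}{m^2},
\]
as claimed. Finally, $\sum_i\|\Delta_{ii}\|^2=\int_0^{1/2}2a\,m(a)\,da\le\beta$.
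\end{proof}

\paragraph{The hybrid argument.}
Let $\psi$ be the final state for $b=0$, and let $\psi^i$ be the final state for $b=\one_i$. Define a unitary on the noise register by $U_i\ket Y=\chi(D(Y)_{ii})\ket Y$. We show that setting a typical bit has nearly the same effect as applying $U_i$, which the algorithm cannot observe.

\begin{lemma}\label{lem:hybrid}
$\frac1N\sum_i\|\psi^i-U_i\psi\|=O\bigl((q+2)\sqrt{\beta/N}\bigr)$.
\end{lemma}
\begin{proof}
Let $O_t$ and $O_t^i$ be the operators of step $t$ for $b=0$ and $b=\one_i$. Let $\phi_t$ be the state just before step $t$ for $b=0$. The unitaries between the steps commute with $U_i$, so telescoping gives
\begin{equation}\label{eq:hybrid}
\|\psi^i-U_i\psi\|\le\|(\mathrm{Id}-U_i)\phi_0\|+\sum_{t=0}^q\|(O_t^iU_i-U_iO_t)\phi_t\| .
\end{equation}

Fix $t$. Consider a basis state in which the noise register holds $Y$ and the move is $M'$, and let $\Delta=D(Y)+M'-D(Y+M')$. This symmetric matrix has width at most $3r$. The operator $O_t^iU_i-U_iO_t$ replaces $Y$ by $Y+M'$ and multiplies by a scalar of absolute value $|\chi(\Delta_{ii})-1|\le\min\{2,2\pi\|\Delta_{ii}\|\}$. Distinct basis states have orthogonal images. Call the basis state \emph{bad} if $\En(\Delta)>4\Lambda$.

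We bound the projection of $\phi_t$ onto the bad states. Inserting the projections onto the moves of steps $0,\ldots,t$ writes $\phi_t$ as a sum of at most $h$ tensor products. In each of them, the noise register holds its initial state shifted by the sum $M$ of the first $t$ moves. The other factor has norm at most $1$ and a definite move $M'$ for step $t$. Both $M$ and $M+M'$ belong to $\mathcal M$, and for $Y=\xi+M$ we have
\[
\Delta=\bigl(D(\xi+M)-M\bigr)-\bigl(D(\xi+M+M')-(M+M')\bigr).
\]
By Lemma~\ref{lem:decode} and the triangle inequality, the bad part of this tensor product has squared norm at most $2h^{-5}$. The bad part of $\phi_t$ therefore has norm at most $h\sqrt{2h^{-5}}\le1/h$.

Lemma~\ref{lem:diagonal} applies to all the other basis states, and hence
\[
\sum_i\|(O_t^iU_i-U_iO_t)\phi_t\|^2\le4\pi^2\beta+4N/h^2=O(\beta).
\]
Likewise $\sum_i\|(\mathrm{Id}-U_i)\phi_0\|^2=O(\beta)$, by Lemma~\ref{lem:decode} with $M=0$ and Lemma~\ref{lem:diagonal} with $\Delta=D(\xi)$. By Cauchy--Schwarz, each of the $q+2$ terms in~\eqref{eq:hybrid} has average $O(\sqrt{\beta/N})$ over $i$.
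\end{proof}

A correct algorithm succeeds for every $A$. So the probability of the answer $3N$ is at least $2/3$ in $\psi$, and hence also in $U_i\psi$, and it is at most $1/3$ in $\psi^i$. It follows that $\|\psi^i-U_i\psi\|\ge1/6$ for every $i$. Lemma~\ref{lem:hybrid} then gives $r^2\beta=\Omega(N)$, where $\beta=O(r^{3/2}\log r\,\sqrt N)$. Thus $r^{7/2}\log r=\Omega(\sqrt n)$. Since $q=r-O(\log n)$, we conclude that $q=\Omega(n^{1/7}/\log^{2/7}n)$, which is result (3).

\end{document}
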